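\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Prob}{\mathbb{P}}

\title{The Exact Integrality Gap of\\ Bipartite Demand Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the demand matching problem, each edge of a graph offers a profit and consumes
capacity at both of its endpoints, and the goal is to select a most profitable set of
edges that fits. The natural linear relaxation has integrality gap $3$ on general
graphs. On bipartite graphs, its gap has been open since Shepherd and Vetta introduced
the problem in 2002; the best known bounds are $2.699$ and $2.709$. We determine the gap
exactly. It is the algebraic number $\gamma^*\approx 2.70851$, the minimum of an explicit
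polynomial program in four variables. The proof reduces both bounds to a single control
problem. Its optimal policy gives a randomized rounding algorithm, and its value function
shows that no algorithm can do better on an explicit family of instances. We also show
that the gap tends to $5/2$ as the girth grows.
\end{abstract}

\section{Introduction}

How much profit is lost when requests must be served in full or not at all? Consider a
switch whose input and output ports have limited bandwidth. Each request asks for a fixed
amount of bandwidth between one input and one output, and pays a profit if it is served.
Choosing the best set of requests is the \emph{bipartite demand matching} problem of
Shepherd and Vetta~\cite{SV}. If requests could be served in part, this would be a linear
program. The largest possible ratio between the value of this program and the value of
the best all-or-nothing solution is the \emph{integrality gap}.

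Two special cases are classical. With unit demands and integer capacities, the problem is
bipartite $b$-matching, and the gap is $1$. When the graph is a star, it is the knapsack
problem, and the gap is $2$. The combination is worse than either case, because an edge
can fill one of its endpoints while being negligible at the other. Such edges can form odd
cycles of conflicts even though the graph itself has no odd cycle.

Shepherd and Vetta showed that the bipartite gap lies between $2.5$ and $2.764$, and that
the gap on general graphs lies between $3$ and $3.264$. Parekh~\cite{Parekh} closed the
second interval by proving that the answer is $3$. Singh and Wu~\cite{SW} narrowed the
first interval to $[2.699,\,2.709]$. To our knowledge, these have remained the best bounds.

\subsection{Our Techniques and Results}

We determine the bipartite gap. It equals a constant $\gamma^*$ with
$2.708508\le\gamma^*\le 2.708513$, which we define in~\eqref{eq:gamma}. More specifically,
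we prove the following:
\begin{itemize}
\item[--] \emph{Rounding:} Every fractional solution can be rounded to a random feasible
solution that keeps a $1/\gamma^*$ fraction of the profit in expectation.
\item[--] \emph{Optimality:} For every $\varepsilon>0$, there is an explicit instance whose
gap exceeds $\gamma^*-\varepsilon$.
\item[--] \emph{Large Girth:} On bipartite graphs of girth at least $g$, the gap tends to
$5/2$ as $g\to\infty$.
\end{itemize}

Our algorithm, presented in Section~\ref{sec:alg}, first rounds the fractional solution to
a set of edges that overloads each vertex by at most one \emph{special} edge. The
conflicts among the special edges form a forest, and every other edge conflicts with at
most two nodes of this forest. The algorithm then samples a conflict-free subset by running
a Markov chain down the forest. The chain should select each node often, but it must also
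leave pairs of nodes unselected often enough to make room for the other edges.

The main difficulty is to show that nothing beats the best such chain, since a competing
algorithm may see the whole instance and correlate its choices arbitrarily. We show that
only one kind of pair matters, namely a node together with a child of one of its siblings.
For these pairs, an arbitrary solution can be analyzed along a random path from the root,
by recording only what fraction of each node's children is selected. This leads to a
one-dimensional control problem, which we solve in Section~\ref{sec:schedule}. In
Section~\ref{sec:lower}, we use its value function as a potential that bounds the profit of
every feasible solution.

\subsection{Related Work}

The closest work is that of Singh and Wu~\cite{SW}, whose results we quote from its
abstract. They bound the gap by the fractional chromatic number of \emph{tree-nets}, which
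are trees with additional disjoint paths between nonadjacent nodes. Part~I of our algorithm
is a version of their reduction, and we prove it using the alternating paths of Shepherd
and Vetta~\cite{SV}. Our constant agrees with their upper bound to three decimal places,
so their coloring may well be close to our Part~II. Our contribution is the exact constant,
with the lower bound that matches it, and the limit for large girth.

Demand matching is also a basic case of \emph{column-sparse packing}. Related rounding
problems have been studied for demand flows in trees~\cite{CMS}, for general sparse packing
programs~\cite{BKNS}, for hypergraphs~\cite{Parekh}, and under matroid
constraints~\cite{AF}.

Our tools are standard. Moving a fractional solution along directions that preserve the
remaining constraints, and dropping a constraint once few of its variables are fractional,
goes back to Beck and Fiala~\cite{BF}; see~\cite{LRS} for many applications. Using a value
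function to bound a long-run average is the usual verification argument for Markov decision
processes~\cite{Puterman}.

\section{Model}\label{sec:model}

\noindent\textbf{Instances.}
An instance consists of a simple bipartite graph $G=(V,E)$, a \emph{capacity} $b_v$ for
each vertex, and a \emph{demand} $d_e>0$ and a \emph{profit} $p_e\ge0$ for each edge. As
usual, every edge $e=uv$ fits on its own, that is, $d_e\le\min\{b_u,b_v\}$. Let $\delta(v)$
be the set of edges at $v$. A set $M\subseteq E$ is \emph{feasible} if
$\sum_{e\in M\cap\delta(v)}d_e\le b_v$ for all $v$. We write $p(M)$ for its profit and
$\OPT$ for the largest profit of a feasible set. The natural relaxation has value
\[
\LP:=\max\Big\{\sum_{e\in E}p_ex_e \;:\; x\in[0,1]^E,\quad
\sum_{e\in\delta(v)}d_ex_e\le b_v\ \text{ for all }v\in V\Big\}.
\]
The \emph{integrality gap} is the supremum of $\LP/\OPT$ over all instances with $\OPT>0$.

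\medskip\noindent\textbf{Schedules.}
A \emph{schedule} is a finite sequence $q=(q_1,\dots,q_m)\in[0,1]^m$, where $m\ge0$. We
extend it by setting $q_i:=1$ for $i>m$. A schedule describes a way to mark nodes along a
path: if the last $i\ge1$ nodes since the latest mark are unmarked, then the next node is
marked with probability $q_i$. Two consecutive nodes are never marked. Define
\[
s_i:=\prod_{j=1}^{i-1}(1-q_j),\qquad
L(q):=1+\sum_{i\ge1}s_i,\qquad
Y(q):=\sum_{i\ge1}s_{i+1}\,q_i\,q_{i+1}.
\]
Both sums are finite, and $\sum_{i\ge1}s_iq_i=1$. The number $L(q)$ is the expected distance
between consecutive marks. When the schedule is run down a tree, $Y(q)/L(q)$ will be the
probability that a node and a given child of its sibling are both marked. Our constant is
\begin{equation}\label{eq:gamma}
\gamma^*:=\min\big\{L(q)\;:\;q\in[0,1]^4,\ \ L(q)+Y(q)\ge3\big\}.
\end{equation}
Since $L$ and $Y$ are polynomials with integer coefficients, $\gamma^*$ is algebraic by the
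Tarski--Seidenberg theorem.

\section{Rounding Algorithm}\label{sec:alg}

Our main result is the following.

\begin{theorem}\label{thm:main}
The integrality gap of bipartite demand matching is exactly $\gamma^*$, and
$2.708508\le\gamma^*\le2.708513$.
\end{theorem}

This section describes the algorithm behind the upper bound. It has two parts:
\[
\text{\emph{fractional solution}}\ \xrightarrow{\ \textbf{PART I}\ }\
\text{\emph{nearly feasible set}}\ \xrightarrow{\ \textbf{PART II}\ }\
\text{\emph{feasible set}}.
\]
Part~I loses no profit, and Part~II keeps each edge with probability at least $1/\gamma^*$.
Full proofs of all statements appear in the appendix.

\subsection{Algorithm Part I: Rounding to a Nearly Feasible Set}

We call a graph $H$ a \emph{net} if its nodes can be split into two sets $T$ and $U$ such
that $T$ induces a forest, $U$ is independent, and every node of $U$ has at most two
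neighbors, which are not adjacent to each other. Part~I shifts demand along alternating
cycles and paths until the solution is integral. The conflicts that remain form a net.

\begin{lemma}\label{lem:net}
Given an instance, one can find in polynomial time a set $S\subseteq E$ with $p(S)\ge\LP$
and a net $H$ on the node set $S$ such that every independent set of $H$ is feasible.
Moreover, edges that are adjacent in $H$ share an endpoint in $G$.
\end{lemma}

\subsection{Algorithm Part II: Sampling a Feasible Subset}

Fix a schedule $q\in[0,1]^4$, and consider the following Markov chain on the states
$0,1,\dots,5$. State $0$ always moves to state $1$. A state $i\ge1$ moves to $0$ with
probability $q_i$ and to $i+1$ otherwise, where $q_5=1$. The stationary distribution is
$\pi_0=1/L(q)$ and $\pi_i=s_i/L(q)$ for $i\ge1$.

The algorithm roots each tree of the forest $H[T]$ and draws the states of the roots
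independently from $\pi$. Every other node of $T$ obtains its state by an independent step
of the chain from the state of its parent. A node is \emph{marked} if its state is $0$. The
output consists of the marked nodes and of all nodes of $U$ that have no marked neighbor.

\medskip\noindent\textbf{Definition of Admissible Schedules.}
We call $q\in[0,1]^4$ \emph{admissible} if
\begin{gather}
L(q)+Y(q)\ge3,\label{eq:adm1}\\
L(q)\ge2.7,\qquad 0.437\le q_1\le0.466,\qquad 0.724\le q_2\le0.76,\qquad
q_3,q_4\ge0.9.\label{eq:adm2}
\end{gather}
Condition~\eqref{eq:adm1} protects the nodes of $U$ whose two neighbors are a node and a
child of its sibling. Condition~\eqref{eq:adm2} takes care of all other pairs of neighbors.

\begin{lemma}\label{lem:sample}
Given a net and an admissible schedule $q$, Part~II outputs an independent set that contains
each node with probability at least $1/L(q)$.
\end{lemma}

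\section{Choosing the Schedule}\label{sec:schedule}

We want a schedule that satisfies~\eqref{eq:adm1} with $L(q)$ as small as possible. For the
lower bound, however, minimality in~\eqref{eq:gamma} is not enough. A competing solution
might behave like a much longer schedule, or like a mixture of several schedules. We rule
out both possibilities by finding a linear inequality in $L$ and $Y$ that all schedules
satisfy and that is tight at the optimum.

\begin{lemma}\label{lem:opt}
There are a number $\mu^*\in(0.08,\,0.084)$ and an admissible schedule $q^*$ such that
$L(q^*)=\gamma^*$, $Y(q^*)=3-\gamma^*$, and every schedule $q$, of any length, satisfies
\begin{equation}\label{eq:support}
Y(q)-\mu^*L(q)\ \le\ Y(q^*)-\mu^*L(q^*).
\end{equation}
Moreover, $2.708508\le\gamma^*\le2.708513$.
\end{lemma}

Numerically, $\mu^*\approx0.0833$ and $q^*\approx(0.443,\,0.749,\,0.916,\,0.9998)$. We denote
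the right-hand side of~\eqref{eq:support} by
\[
h:=3-(1+\mu^*)\,\gamma^*\in(0,1).
\]
To prove the lemma, we show that a maximizer of $Y-\mu L$ reaches the value $1$ after a
bounded number of steps. Its first-order conditions can then be solved backward from the
last step, and they have only one solution.

\section{Lower Bound Instances}\label{sec:lower}

\noindent\textbf{Construction.}
Fix integers $N,D,K\ge2$. Start with the complete $D$-ary tree whose vertices have depths
$0,\dots,N$, and give its root a parent of depth $-1$. A vertex of depth $i$ has capacity
$K^{N+1-i}$. There are two kinds of edges.
\begin{itemize}
\item[--] \emph{Tree edges.} Each vertex $v$ of depth $i\ge0$ is joined to its parent by an
edge $e_v$ of demand $b_v$ and profit $(2-h)/D^{i}$.
\item[--] \emph{Cross edges.} For each vertex $v$ of depth $i\in\{0,\dots,N-2\}$, each child
$u$ of $v$, and each grandchild $w$ of $v$ that is not a child of $u$, there is an edge $uw$
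of demand $1$ and profit $1/(D^{i+2}(D-1))$. We say that this edge has \emph{level} $i$.
\end{itemize}
The graph is simple, and it is bipartite because every edge joins consecutive depths. Every
edge fits on its own. The tree edges of each depth have total profit $2-h$, and the cross
edges of each level have total profit $1$.

\medskip\noindent\textbf{Analysis.}
The edge $e_v$ fills $v$, whereas all other edges at $v$ are negligible when $K$ is large.
A fractional solution can therefore take almost all of every edge. A feasible set that
contains $e_v$, by contrast, contains no other edge at $v$.

\begin{lemma}\label{lem:lower}
Let $\Delta$ be the maximum degree of this graph, which does not depend on $K$. Then
\[
\LP\ \ge\ \frac{K}{K+\Delta}\,(N-1)(3-h)
\qquad\text{and}\qquad
\OPT\ \le\ (N-1)\Big(1+\mu^*+\frac1{D-1}\Big)+6.
\]
\end{lemma}

Since $(3-h)/(1+\mu^*)=\gamma^*$, Lemmas~\ref{lem:net}--\ref{lem:lower} together give
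Theorem~\ref{thm:main} (Appendix~\ref{app:main}).

\medskip\noindent\textbf{Graphs without Short Cycles.}
Each cross edge above closes a cycle of length four. Short cycles are needed to push the gap
substantially above the lower bound of Shepherd and Vetta.

\begin{theorem}\label{thm:girth}
Let $\gamma_g$ be the integrality gap over bipartite graphs of girth at least $g$. Then
$\gamma_g\ge5/2$ for every $g$, and $\gamma_g\to5/2$ as $g\to\infty$.
\end{theorem}

\section{Discussion}

Part~II of our algorithm ignores the profits and passes only one of six states from a node
to its children. Theorem~\ref{thm:main} shows that, relative to the natural relaxation, this
simple rule has the best possible worst-case guarantee. The theorem says nothing against
algorithms that use a stronger relaxation or none at all.

The assumption that the graph is simple, which Singh and Wu also make, is needed. Take
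vertices $u,v,w$ with capacities $K,K^2,K^2$, two parallel edges $uv$ of demands $1$ and $K$,
and an edge $vw$ of demand $K^2$. No two of these edges fit together, so with unit profits
the gap tends to $3$ as $K$ grows. For simple graphs, we leave open the value of $\gamma_g$
for each fixed $g\ge6$.

\begin{thebibliography}{10}
\bibitem{AF} S.~Ahmadian and Z.~Friggstad. Further approximations for demand matching:
Matroid constraints and minor-closed graphs. In \emph{Proceedings of ICALP}, 2017.
\bibitem{BKNS} N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan. Solving packing integer
programs via randomized rounding with alterations. \emph{Theory of Computing}, 8:533--565, 2012.
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied
Mathematics}, 3(1):1--8, 1981.
\bibitem{CMS} C.~Chekuri, M.~Mydlarz, and F.~B. Shepherd. Multicommodity demand flow in a tree
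and packing integer programs. \emph{ACM Transactions on Algorithms}, 3(3), 2007.
\bibitem{LRS} L.~C. Lau, R.~Ravi, and M.~Singh. \emph{Iterative Methods in Combinatorial
Optimization}. Cambridge University Press, 2011.
\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak. Ramanujan graphs.
\emph{Combinatorica}, 8(3):261--277, 1988.
\bibitem{Parekh} O.~Parekh. Iterative packing for demand and hypergraph matching. In
\emph{Proceedings of IPCO}, 2011.
\bibitem{Puterman} M.~L. Puterman. \emph{Markov Decision Processes: Discrete Stochastic
Dynamic Programming}. Wiley, 1994.
\bibitem{SV} F.~B. Shepherd and A.~Vetta. The demand-matching problem. \emph{Mathematics of
Operations Research}, 32(3):563--578, 2007. Preliminary version in IPCO 2002.
\bibitem{SW} M.~Singh and H.~Wu. Nearly tight linear programming bounds for demand matching in
bipartite graphs, 2012. Abstract at \url{https://egrove.olemiss.edu/math_combinatorics/61}.
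\end{thebibliography}

\newpage
\appendix
\section*{\Large Appendix}

\section{Notation Glossary}
\begin{center}
\begin{tabular}{ll}
\toprule
\multicolumn{2}{l}{\textbf{Instances and Nets}}\\
$b_v,\ d_e,\ p_e$ & Capacity of a vertex; demand and profit of an edge\\
$S,\ H$ & Nearly feasible set of edges, and the net of its conflicts\\
$T,\ U$ & Forest nodes and remaining nodes of the net\\
\midrule
\multicolumn{2}{l}{\textbf{Schedules}}\\
$q_i,\ s_i$ & Marking probabilities, and the products $\prod_{1\le j<i}(1-q_j)$\\
$L(q),\ Y(q)$ & The sums $1+\sum_i s_i$ and $\sum_i s_{i+1}q_iq_{i+1}$\\
$q^*,\ \mu^*$ & Optimal schedule and its multiplier\\
$h$ & Maximum of $Y-\mu^*L$, equal to $3-(1+\mu^*)\gamma^*$\\
\bottomrule
\end{tabular}
\end{center}

\section{Supplementary Material for Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:net}}

\paragraph{Rounding.}
Let $x$ be an optimal solution of the relaxation. Call $e$ \emph{fractional} if $0<x_e<1$.
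Given a path or an even cycle of fractional edges, a \emph{shift} changes the values $x_e$
alternately by $+\varepsilon/d_e$ and $-\varepsilon/d_e$. We choose the sign of $\varepsilon$
so that the profit does not decrease, and increase $|\varepsilon|$ until some edge becomes
integral. A shift preserves the load $\sum_{e\in\delta(v)}d_ex_e$ of every vertex $v$, except
at the two ends of a path. Integral edges never change again.

Since $G$ is bipartite, we can first shift along cycles until the fractional edges form a
forest $F$. We then alternate between two steps.
\begin{enumerate}
\item \emph{Release} every unreleased vertex $v$ that has at most one fractional edge. If it
has exactly one, call this edge $e(v)$.
\item If no fractional edge remains, stop. Otherwise, shift along a maximal path of
fractional edges.
\end{enumerate}
Each end of a maximal path has exactly one fractional edge, so it has already been released.
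Hence every vertex respects its capacity up to the moment of its release. After at most $|E|$
shifts, $x$ is the indicator vector of a set $S$ with $p(S)\ge\LP$, and all vertices are
released. If $e(v)\notin S$, we regard $e(v)$ as undefined from now on. When $v$ was released,
all its edges other than $e(v)$ already had their final values. Therefore,
\begin{equation}\label{eq:almost}
\sum_{e\in S\cap\delta(v),\ e\ne e(v)}d_e\ \le\ b_v\qquad\text{for all }v\in V.
\end{equation}

\paragraph{The conflict graph.}
Define $H$ on $S$ by joining $e(v)$, whenever it is defined, to every other edge of
$S\cap\delta(v)$. At each vertex $v$, an independent set of $H$ either uses $e(v)$ alone or
avoids $e(v)$. In the first case it fits because every edge fits on its own, and in the second
case it fits by~\eqref{eq:almost}. So independent sets are feasible.

Let $T\subseteq F$ be the set of \emph{special} edges, those of the form $e(v)$, and let
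$U:=S\setminus T$. The set $U$ is independent by definition. An edge $uv\in U$ can only be
adjacent to $e(u)$ and $e(v)$. These two edges share no endpoint, because $G$ has neither
parallel edges nor triangles. Thus they are not adjacent in $H$.

It remains to show that $H[T]$ is a forest. If a special edge $uv$ equals $e(u)$, and if
$e(v)$ is defined and different from $uv$, draw an arc from $uv$ to $e(v)$. Every adjacency
in $H[T]$ arises in this way, and every node has at most one outgoing arc. A cycle in $H[T]$
would therefore be a directed cycle. However, following the arcs traces a walk in the forest
$F$ that never uses the same edge twice in a row, and such a walk cannot repeat an edge.
Hence $H$ is a net.\qed

\subsection{Proof of Lemma~\ref{lem:sample}}

Write $L:=L(q)$ and $a:=1/L$. The child of a marked node is never marked, so the output is
independent. By stationarity, each node of $T$ is marked with probability $a$. A node of $U$
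with at most one neighbor is selected with probability at least $1-a\ge a$. A node of $U$
with two neighbors is selected with probability $1-2a+\Prob[\text{both are marked}]$. It is
thus enough to show that any two distinct, nonadjacent nodes of $T$ satisfy
\begin{equation}\label{eq:pair}
\Prob[\text{both are marked}]\ \ge\ 3a-1=a\,(3-L).
\end{equation}
Since $L\ge2.7$, we have $3-L\le0.3$ and $3-L\le a$.

If the two nodes lie in different trees, the probability is $a^2$, and~\eqref{eq:pair} holds.
Otherwise, let $i\le j$ be their distances to their lowest common ancestor, so that
$i+j\ge2$. Let $f_n(x)$ be the probability that the chain, started in state $x$, is in state
$0$ after $n$ steps. Then
\[
\Prob[\text{both are marked}]=\sum_x\pi_xf_i(x)f_j(x),
\qquad\text{and}\qquad\sum_x\pi_xf_n(x)=a\ \text{ for all }n.
\]
We have $f_1(0)=0$ and $f_2(0)=q_1$. For $x\ge1$, we have $f_1(x)=q_x$ and
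$f_2(x)=(1-q_x)\,q_{x+1}$. There are four cases.
\begin{itemize}
\item[--] If $i=j$, the probability is at least $a^2$ by the Cauchy--Schwarz inequality.
\item[--] If $(i,j)=(0,2)$, it equals $a\,q_1\ge0.3\,a$.
\item[--] If $(i,j)=(1,2)$, it equals $a\sum_{x\ge1}s_xq_x(1-q_x)q_{x+1}=a\,Y(q)$, which is at
least $a\,(3-L)$ by~\eqref{eq:adm1}.
\item[--] If $j\ge3$, we use~\eqref{eq:adm2} to obtain
\begin{align*}
f_3(0)&=(1-q_1)\,q_2\ge0.534\cdot0.724>0.3,\\
f_3(1)&=q_1^2+(1-q_1)(1-q_2)\,q_3\ge0.437^2+0.534\cdot0.24\cdot0.9>0.3,\\
f_3(x)&\ge q_x\,q_1\ge0.724\cdot0.437>0.3\qquad\text{for }x\ge2.
\end{align*}
Each value of $f_j$ is an average of values of $f_3$. So the probability is at least
$0.3\sum_x\pi_xf_i(x)=0.3\,a$.
\end{itemize}
In every case,~\eqref{eq:pair} follows.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Take $S$ and $H$ from Lemma~\ref{lem:net}, and run Part~II with the schedule $q^*$ of
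Lemma~\ref{lem:opt}. By Lemma~\ref{lem:sample}, the result is a feasible set of expected
profit at least $p(S)/\gamma^*\ge\LP/\gamma^*$. Hence the gap is at most $\gamma^*$.

In Lemma~\ref{lem:lower}, let first $K$ and then $N$ and $D$ tend to infinity. This shows that
the gap is at least $(3-h)/(1+\mu^*)=\gamma^*$. The numerical bounds are part of
Lemma~\ref{lem:opt}.\qed

\section{Supplementary Material for Section~\ref{sec:schedule}}

We first study the recursion that the first-order conditions will produce. We then use it to
maximize $Y-\mu L$ for a fixed multiplier $\mu$, and finally choose the multiplier.

\subsection{The Backward Recursion}

Let $\varphi(\mu):=1-15\mu+38\mu^2-21\mu^3$. This polynomial is decreasing on
$[0.08,\,0.08355]$, and
\[
\varphi(0.08)<0.033,\qquad\varphi(0.0835)>0>\varphi(0.08355).
\]
Let $\mu_0\in(0.0835,\,0.08355)$ be its root, and fix $\mu\in[0.08,\mu_0]$. For
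$z\in[1-\mu,1]$, define $u_0:=1$, $u_1:=z$, $w_1:=z-\mu$, and, for $j\ge1$,
\begin{equation}\label{eq:rec}
u_{j+1}:=w_j-(1-u_j)\,u_{j-1},\qquad w_{j+1}:=u_{j+1}u_j-\mu+(1-u_j)\,w_j.
\end{equation}
At the left endpoint $z=1-\mu$, the recursion gives
\begin{equation}\label{eq:left}
(u_1,u_2,u_3,u_4)=\big(1-\mu,\ 1-3\mu,\ 1-7\mu+4\mu^2,\ \varphi(\mu)\big),
\qquad w_3=1-8\mu+13\mu^2-9\mu^3.
\end{equation}
At the right endpoint $z=1$, we have $(u_1,u_2,w_2)=(1,\,1-\mu,\,1-2\mu)$, which is the value
of $(u_0,u_1,w_1)$ at the left endpoint. Hence
\begin{equation}\label{eq:right}
u_{j+1}(1)=u_j(1-\mu)\quad\text{and}\quad w_{j+1}(1)=w_j(1-\mu)\qquad\text{for all }j\ge1.
\end{equation}
Primes denote derivatives with respect to $z$. Differentiating~\eqref{eq:rec} shows, by
induction on $j$, that
\begin{equation}\label{eq:der}
w_j'=u_{j-1}u_j'\qquad\text{and}\qquad u_{j+1}'=2u_{j-1}u_j'-(1-u_j)\,u_{j-1}'.
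\end{equation}

\begin{lemma}\label{lem:rec}
For every $\mu\in[0.08,\mu_0]$, the following hold on $[1-\mu,1]$.
\begin{enumerate}
\item[(a)] $u_2'=2$, $u_3'\ge3.41$, $u_4'\ge1.17\,u_3'$, and $u_5'>0$. In particular,
$u_1,\dots,u_5$ are strictly increasing.
\item[(b)] $u_5$ has a unique root $z(\mu)$, and this root is continuous in $\mu$.
\item[(c)] If $u_5(z)\ge0$, then $u_4(z)\ge u_4(1)-\varphi(\mu)/0.9$ and $u_6(z)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u_2=2z-1-\mu\ge1-3\mu\ge0.749$. By~\eqref{eq:der},
\[
u_3'=4u_1-(1-u_2)\ge4-7\mu\ge3.41.
\]
So $u_3\ge1-7\mu+4\mu^2\ge0.443$, and
\[
u_4'=2u_2u_3'-2(1-u_3)\ge1.498\,u_3'-1.114\ge1.17\,u_3'.
\]
It follows from~\eqref{eq:left} and~\eqref{eq:right} that $0\le\varphi(\mu)\le u_4<1$. Hence
\begin{equation}\label{eq:u5}
u_5'=2u_3u_4'-(1-u_4)\,u_3'\ \ge\ \Big(2u_3-\frac{1-u_4}{1.17}\Big)\,u_4',
\end{equation}
and the factor in parentheses is at least $0.886-0.855>0$.

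(b) At the right endpoint, $u_5(1)=\varphi(\mu)\ge0$. At the left endpoint,~\eqref{eq:left}
gives $0.443\le u_3\le0.466$, $u_4\le0.033$, and $w_3\le0.439$. Therefore
\begin{equation}\label{eq:w4}
w_4(1-\mu)\le0.033\cdot0.466-0.08+0.557\cdot0.439<0.19,
\end{equation}
and $u_5(1-\mu)<0.19-0.967\cdot0.443<0$. By (a), there is exactly one root. The function
$z(\mu)$ is bounded and has a closed graph, so it is continuous.

(c) Consider the interval of those $z$ for which $u_4(z)\ge u_4(1)-0.04$. On this interval,
$u_4\ge0.403$, and (a) gives $u_3\ge u_3(1)-0.04/1.17\ge0.714$. Thus~\eqref{eq:u5} yields
$u_5'\ge0.9\,u_4'$ there. Since $u_4(1-\mu)<0.403$, the function $u_4$ varies by exactly $0.04$
over the interval. So at its left end, $u_5\le\varphi(\mu)-0.036<0$.

Every $z$ with $u_5(z)\ge0$ therefore lies in this interval, and satisfies
\[
0.9\,\big(u_4(1)-u_4(z)\big)\le u_5(1)-u_5(z)\le\varphi(\mu).
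\]
Finally, $w_5'=u_4u_5'\ge0$, so $w_5(z)\le w_5(1)=w_4(1-\mu)<0.19$ by~\eqref{eq:w4}. We conclude
that $u_6=w_5-(1-u_5)\,u_4<0.19-0.967\cdot0.403<0$.
\end{proof}

\subsection{Optimal Schedules for a Fixed Multiplier}

Let $q(\mu)$ be the vector $(u_4,u_3,u_2,u_1)$ evaluated at $z(\mu)$. By~\eqref{eq:left},
\eqref{eq:right}, and Lemma~\ref{lem:rec}, it lies in $[0,1]^4$ and is continuous in $\mu$.

\begin{lemma}\label{lem:fixed}
For every $\mu\in[0.08,\mu_0)$, the schedule $q(\mu)$ maximizes $Y-\mu L$ among all schedules
of all lengths. The maximum equals $w_5(z(\mu))-\mu$.
\end{lemma}

\begin{proof}
Fix any $n\ge15$, and let $q$ maximize $J:=Y-\mu L$ over $[0,1]^n$. Let $m+1$ be the first
index with $q_{m+1}=1$, so that $0\le m\le n$. The later coordinates do not affect $J$, and we
set them to $1$. Put $q_0:=0$. For $i\ge0$, define
\[
W_i:=q_iq_{i+1}-\mu+(1-q_{i+1})\,W_{i+1},
\]
where the last term vanishes for $i\ge m$. In particular, $W_m=q_m-\mu$ and $W_{m+1}=1-\mu$.
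Unrolling the recursion gives $W_0=Y-\mu\,(L-1)$, so $J=W_0-\mu$. For $1\le i\le n$, the
function $J$ is $s_iW_{i-1}$ plus terms that do not involve $q_i$. Hence
\[
\frac{\partial J}{\partial q_i}=s_i\,\big(q_{i-1}-W_i+(1-q_i)\,q_{i+1}\big).
\]
For $1\le i\le m$, we have $s_i>0$ and $q_i<1$. Optimality thus implies
\begin{equation}\label{eq:foc}
q_{i-1}\le W_i-(1-q_i)\,q_{i+1},\qquad\text{with equality if }q_i>0.
\end{equation}

\emph{The schedule is short.} By~\eqref{eq:foc}, $q_{i-1}\le W_i$ for $1\le i\le m$, and so
$W_{i-1}\le W_i-\mu$. If $m\ge1$, it follows that
\[
0=q_0\le W_1\le W_m-(m-1)\mu\le1-m\mu.
\]
Thus $m\le12$, and $q_{m+1}$ is one of the $n$ variables. Since $q_{m+1}=1$ and $s_{m+1}>0$,
optimality in this variable gives $q_m\ge W_{m+1}=1-\mu$. In particular, $m\ge1$.

\emph{The schedule is determined.} Evaluate~\eqref{eq:rec} at $z:=q_m\in[1-\mu,1)$. We claim
that
\[
q_{m+1-j}=u_j\quad\text{and}\quad W_{m+1-j}=w_j\qquad\text{for }j=1,\dots,5.
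\]
This holds for $j=1$, and also $q_{m+1}=u_0$. Suppose that it holds up to some $j\le4$. Since
$\varphi(\mu)>0$, Lemma~\ref{lem:rec}(a) and~\eqref{eq:left} give $u_j>0$. The index $i=m+1-j$
is therefore not $0$, and~\eqref{eq:foc} holds at $i$ with equality. This equality and the
definition of $W_{i-1}$ are exactly~\eqref{eq:rec}, which proves the claim for $j+1$.

We have shown that $m\ge4$ and $u_5=q_{m-4}\ge0$. If $m\ge5$, then~\eqref{eq:foc} at $i=m-4$
gives $0\le q_{m-5}\le u_6$, contradicting Lemma~\ref{lem:rec}(c). Hence $m=4$ and
$u_5=q_0=0$. This means that $z=z(\mu)$, $q=q(\mu)$, and $J=w_5-\mu$. Every schedule can be
padded with ones to some length $n\ge15$, so the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:opt}}

\paragraph{Choosing the multiplier.}
We compare $L+Y$ with $3$ at the two ends of the curve $q(\mu)$.

At $\mu=\mu_0$, we have $z(\mu)=1$ and $q(\mu)=(1-7\mu+4\mu^2,\,1-3\mu,\,1-\mu,\,1)$. Using
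$0.0835<\mu<0.08355$, we obtain
\begin{align*}
L&=2+(7\mu-4\mu^2)(1+3\mu+3\mu^2)\le2+0.55693\cdot1.2716<2.7082,\\
Y&=(7\mu-4\mu^2)\,\big[(1-7\mu+4\mu^2)(1-3\mu)+3\mu(1-\mu)(1-2\mu)\big]\\
 &\le0.55693\,\big[0.44339\cdot0.7495+0.25065\cdot0.9165\cdot0.833\big]<0.2917.
\end{align*}
So $L+Y<3$ at $q(\mu_0)$.

At $\mu=0.08$, evaluating~\eqref{eq:rec} at $z=0.996$ gives
\[
u_2=0.912,\qquad u_3=0.744368,\qquad u_4=0.43894464,\qquad u_5>0.0009.
\]
Hence $z(0.08)<0.996$. By monotonicity, the first three coordinates of $q(0.08)$ are less than
$0.439$, $0.745$, and $0.912$, respectively. Therefore
\[
L(q(0.08))\ge2+0.561\,(1+0.255+0.255\cdot0.088)>2.716.
\]
The schedule $(\frac49,\frac34,\frac{11}{12})$ has $L<2.707$ and $Y>0.29$. The schedule
$q(0.08)$ has a larger value of $L$ and maximizes $Y-0.08\,L$, so it also has $Y>0.29$. Thus
$L+Y>3$ at $q(0.08)$.

By continuity, there is a $\mu^*\in(0.08,\mu_0)$ such that $q^*:=q(\mu^*)$ satisfies
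$L(q^*)+Y(q^*)=3$. Lemma~\ref{lem:fixed} gives~\eqref{eq:support}. If a schedule $q$ satisfies
$L(q)+Y(q)\ge3$, then
\[
3-(1+\mu^*)\,L(q)\ \le\ Y(q)-\mu^*L(q)\ \le\ 3-(1+\mu^*)\,L(q^*),
\]
and so $L(q)\ge L(q^*)$. This proves that $L(q^*)=\gamma^*$.

\paragraph{Bounding the constant.}
The schedule $(0.44303,\,0.749,\,0.916,\,1)$ has
\[
L=2+0.55697\cdot1.272084<2.708513\qquad\text{and}\qquad L+Y=2+0.55697\cdot1.795433498>3.
\]
This gives the upper bound on $\gamma^*$.

For the lower bound, take $\mu=1/12$, which is less than $\mu_0$. By~\eqref{eq:left}
and~\eqref{eq:right}, we have $u_4(1)=\frac49$, $u_5(1)=\frac1{576}$, and
$w_4(1)=\frac{241}{576}$. Hence
\[
w_5(1)=\tfrac1{576}\cdot\tfrac49-\tfrac1{12}+\tfrac59\cdot\tfrac{241}{576}.
\]
On $[z(\mu),1]$, Lemma~\ref{lem:rec}(c) gives $u_4\ge\frac49-0.002$. Integrating
$w_5'=u_4u_5'$ over this interval, we find
\[
w_5(z(\mu))-\mu\ \le\ w_5(1)-\frac{\frac49-0.002}{576}-\frac1{12}
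=\frac{1205}{5184}-\frac16+\frac{0.002}{576}<0.065783.
\]
By Lemma~\ref{lem:fixed}, $3-\frac{13}{12}\gamma^*=Y(q^*)-\frac1{12}L(q^*)\le0.065783$. This
is equivalent to $\gamma^*\ge2.708508$.

\paragraph{Checking admissibility.}
Only the bounds on the coordinates in~\eqref{eq:adm2} remain. Since $z(\mu^*)\le1$,
Lemma~\ref{lem:rec}(a) gives
\[
q_1^*\le u_4(1)\le0.466,\qquad q_2^*\le u_3(1)=1-3\mu^*\le0.76,\qquad
q_3^*\le u_2(1)=1-\mu^*\le0.92.
\]
Consequently, $0.70852\ge L(q^*)-2\ge(1-q_1^*)(1+0.24+0.24\cdot0.08)$, which yields
$q_1^*\ge0.437$. So $u_4$ increases by at most $0.029$ on $[z(\mu^*),1]$. By
Lemma~\ref{lem:rec}(a), $u_3$ then increases by at most $0.029/1.17\le0.025$, and $u_2$ by at
most $0.025\cdot2/3.41\le0.015$. It follows that $q_2^*\ge0.749-0.025=0.724$ and
$q_3^*\ge0.916-0.015>0.9$. Finally, $q_4^*=z(\mu^*)\ge1-\mu^*>0.9$.\qed

\section{Supplementary Material for Section~\ref{sec:lower}}

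\subsection{Proof of Lemma~\ref{lem:lower}}

Throughout this proof, write $\mu:=\mu^*$.

\paragraph{The fractional solution.}
At a vertex $v$, every edge other than $e_v$ has demand at most $b_v/K$. So the total demand at
$v$ is at most $(1+\Delta/K)\,b_v$, and setting $x_e:=K/(K+\Delta)$ for all $e$ satisfies the
relaxation. The total profit of all edges is $(N+1)(2-h)+(N-1)\ge(N-1)(3-h)$. This proves the
bound on $\LP$.

\paragraph{The value function.}
For $t\in[0,1]$, define
\[
R(t):=\sup_q\big\{t\,q_1+Y(q)-\mu\,(L(q)-1)\big\}\qquad\text{and}\qquad
\Psi(t):=(1-t)\,R(t)-\mu,
\]
where $q$ ranges over all schedules. The empty schedule shows that $R(t)\ge-\mu$. Since
$t\,q_1+Y(q)\le\sum_is_iq_i=1$, we also have $R(t)\le1$. Hence $|\Psi|\le1$. By
Lemma~\ref{lem:opt},
\begin{equation}\label{eq:R0}
R(0)=h+\mu.
\end{equation}
If we prepend a number $t'\in[0,1]$ to a schedule $q$, the new schedule has
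\[
L-1=1+(1-t')\,(L(q)-1)\qquad\text{and}\qquad Y=(1-t')\,\big(t'q_1+Y(q)\big).
\]
Taking the supremum over $q$ yields
\begin{equation}\label{eq:bellman}
t\,t'+\Psi(t')\ \le\ R(t)\qquad\text{for all }t,t'\in[0,1].
\end{equation}

\paragraph{The potential.}
Let $M$ be any feasible set. Call a vertex $v$ of depth at least $0$ \emph{marked} if
$e_v\in M$. Since $e_v$ fills $v$, a marked vertex has no marked child and lies on no cross
edge of $M$. For a vertex $v$ of depth between $0$ and $N-1$, let $t(v)$ be the fraction of its
children that are marked, and define
\[
\Phi(v):=\begin{cases}0&\text{if $v$ is marked,}\\ \Psi(t(v))&\text{otherwise.}\end{cases}
\]
We claim that every vertex $v$ of depth between $0$ and $N-2$ satisfies
\begin{equation}\label{eq:step}
\frac1D\sum_{u\text{ child of }v}\big(t(v)\,t(u)+\Phi(u)\big)\ \le\
\Phi(v)+\mu+h\cdot\mathbf 1\{v\text{ is marked}\}.
\end{equation}
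A marked child $u$ has $t(u)=\Phi(u)=0$ and contributes nothing to the sum. An unmarked child
contributes at most $R(t(v))$, by~\eqref{eq:bellman}. So the left-hand side is at most
$(1-t(v))\,R(t(v))$. If $v$ is unmarked, this equals $\Phi(v)+\mu$. If $v$ is marked, then
$t(v)=0$, and it equals $\mu+h$ by~\eqref{eq:R0}. This proves~\eqref{eq:step}.

Let $a_i$ be the fraction of vertices of depth $i$ that are marked, and let
$A:=\sum_{i=0}^Na_i$. For $0\le i\le N-2$, let $c_i$ be the average of $t(v)\,t(u)$ over all
vertices $v$ of depth $i$ and all children $u$ of $v$. We average~\eqref{eq:step} over each
depth and then sum over the depths. The potential telescopes, and since $|\Phi|\le1$ and $h>0$,
\begin{equation}\label{eq:sumc}
\sum_{i=0}^{N-2}c_i\ \le\ (N-1)\,\mu+hA+2.
\end{equation}

\paragraph{Counting cross edges.}
Choose a uniform vertex of depth $i$, and then independently a uniform child and a uniform
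grandchild of it. Both are marked with probability $c_i$. With probability $1/D$, they are
parent and child, in which case they are not both marked. Otherwise they form a uniform cross
edge of level $i$. So the fraction of such cross edges with two marked endpoints is
$c_i\,D/(D-1)\le c_i+1/(D-1)$.

The endpoints of a uniform cross edge of level $i$ are uniformly distributed on depths $i+1$
and $i+2$. By inclusion--exclusion, the fraction $y_i$ of these edges that belong to $M$
satisfies
\[
y_i\ \le\ 1-a_{i+1}-a_{i+2}+c_i+\frac1{D-1}.
\]
Since $\sum_{i=0}^{N-2}(a_{i+1}+a_{i+2})\ge2A-4$, inequality~\eqref{eq:sumc} gives
\[
\sum_{i=0}^{N-2}y_i\ \le\ (N-1)\Big(1+\mu+\frac1{D-1}\Big)-(2-h)\,A+6.
\]
The profit of $M$ is $(2-h)\,A+\sum_iy_i$, so the bound on $\OPT$ follows.\qed

\subsection{Proof of Theorem~\ref{thm:girth}}

\paragraph{Upper bound.}
Let $G$ have girth at least $g\ge4$, and take the net $H$ from the proof of
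Lemma~\ref{lem:net}. Suppose that the neighbors $e(u)$ and $e(v)$ of a node $uv\in U$ are at
distance $\ell$ in $H[T]$. The path between them consists of $\ell+1$ special edges, which form
a connected subgraph of $G$ containing $u$ and $v$. Together with $uv$, they contain a cycle of
length at most $\ell+2$. Hence $\ell\ge g-2$.

Let $\varepsilon:=g^{-1/2}$. We run Part~II with a different chain, which has only two states.
The child of a marked node is unmarked, and the child of an unmarked node is marked with
probability $1-\varepsilon$. The stationary probability of a mark is
$\rho:=(1-\varepsilon)/(2-\varepsilon)\le1/2$, and the second eigenvalue is $\varepsilon-1$.
The mark indicators of two nodes at distance $\ell$ therefore have covariance
$\rho\,(1-\rho)(\varepsilon-1)^\ell$, and those of nodes in different trees are independent.
So each node of $U$ is selected with probability at least
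$\frac14\big(1-(1-\varepsilon)^{g-2}\big)$.

Output this random set with probability $4/5$, and output $U$ otherwise. As $g\to\infty$, each
node of $T$ is selected with probability $\frac45\rho=\frac25-o(1)$. Each node of $U$ is
selected with probability at least $\frac15+\frac45\cdot\frac14-o(1)=\frac25-o(1)$. Thus
$\gamma_g\le\frac52+o(1)$.

\paragraph{Lower bound.}
We use the following theorem of Lubotzky, Phillips, and Sarnak~\cite{LPS}. If $d-1$ is a prime
congruent to $1$ modulo $4$, then there are connected $d$-regular bipartite graphs of
arbitrarily large girth whose adjacency eigenvalues, other than $\pm d$, have absolute value at
most $2\sqrt{d-1}$. Take such a graph of girth at least $g$, with $n$ vertices on each side. By
the expander mixing lemma, any sets $X$ and $X'$ on opposite sides span at most
$d\,|X|\,|X'|/n+2\sqrt d\,n$ edges.

Fix a perfect matching $\{u_iv_i:1\le i\le n\}$, with all $u_i$ on the same side, and add a
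pendant edge $v_iw_i$ for each $i$. This does not change the girth. Give $u_i$ capacity $K$,
and give $v_i$ and $w_i$ capacity $K^2$. The pendant edges have demand $K^2$, the matching edges
have demand $K$, and each of these $2n$ edges has profit $3/(4n)$. The other $(d-1)\,n$ edges
have demand $1$ and profit $1/((d-1)\,n)$. The total profit is $5/2$, and setting
$x_e:=K/(K+d)$ for all $e$ satisfies the relaxation.

Consider a feasible set with $\alpha n$ pendant edges and $\beta n$ matching edges. It cannot
contain both $u_iv_i$ and $v_iw_i$, so $\sigma:=\alpha+\beta\le1$. Its remaining edges avoid
$\alpha n$ of the vertices $v_i$ and $\beta n$ of the vertices $u_i$. Its profit is therefore at
most
\[
\frac34\,\sigma+(1-\alpha)(1-\beta)+\frac{1+2\sqrt d}{d-1}
\ \le\ \frac34\,\sigma+\Big(1-\frac\sigma2\Big)^2+\frac{1+2\sqrt d}{d-1}
\ \le\ 1+\frac{1+2\sqrt d}{d-1}.
\]
Letting first $K$ and then $d$ tend to infinity gives $\gamma_g\ge5/2$.\qed

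\end{document}
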